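\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Skew-Supermodular Colourings\\ with Two Class Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When can a set be divided into classes of prescribed sizes so that each of its subsets meets a required number of classes? For requirements given by two skew-supermodular functions, nearly equal sizes are known to be always attainable, and the problem with three sizes is NP-complete. We settle the case of two sizes, an open problem of the Egerv\'ary Research Group. A colouring exists exactly when the small classes together reach one threshold, for which we give a min--max formula. The test takes polynomial time with a maximization oracle, whereas function values alone do not suffice. We also show that the attainable size vectors are closed downward under majorization, and we describe all of them when there is a single function.
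\end{abstract}

\newpage
\section{Introduction}\label{sec:introduction}

Many assignment problems ask that related objects be spread out. The lessons of one teacher must be placed in different periods, the members of one department should sit on several panels, and the nodes on one side of a weak cut must be served by several new links. The periods, panels and links usually have fixed capacities. Which lists of capacities are compatible with such requirements?

A general model is due to \citet{schrijver}. A set $S$ is to be partitioned into $k$ colour classes, and each subset $X$ must meet at least $\max\{p_1(X),p_2(X)\}$ of them. If $p_1$ and $p_2$ are supermodular, or just skew-supermodular, the obvious necessary condition $p_i(X)\le\min\{k,|X|\}$ is sufficient. The classes can even be chosen with sizes that differ by at most one \citep{tardos,bernathkiraly}. Unequal sizes are harder. With three prescribed sizes, the problem is NP-complete already for edge colourings of bipartite graphs \citep{asratian}.

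The case in between is posed in the Egres Open collection as \emph{skew-supermodular colouring with two class sizes} \citep{egres}. Can one decide in polynomial time whether there is a colouring with $a$ classes of one given size and $b$ classes of another? We show that one can, provided that a function $p_i$ minus a modular function can be maximized. Some assumption of this kind is needed: we also show that an algorithm which can only evaluate $p_1$ and $p_2$ must make exponentially many queries.

The answer is governed by one number. Suppose, for instance, that twenty objects are to be placed in three classes of size two and two classes of size seven. A set that must meet four classes can meet only two large ones, so it has at least two elements among the six objects in the small classes. In general, the union $T$ of the small classes contains at least $p_i(X)-b$ elements of every set $X$, where $b$ is the number of large classes. Our main result says that this is the only obstruction. If some set with this covering property is no larger than the total capacity of the small classes, then the colouring exists.

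Our first result identifies the sets that can be the union of $a$ classes. They are the integer points of an integral polytope, and each of them extends to a colouring that is balanced both inside and outside the set. The polytope has one family of inequalities for the set and another for its complement. We then show that the second family plays no role when we minimize size. This yields a min--max formula, and hence a short certificate whenever two sizes are unattainable.

Finally, we consider arbitrary size vectors. Moving one unit from a larger class to a smaller one preserves attainability, so the attainable vectors are closed downward under majorization. With one function there is a most unequal attainable vector, which determines all the others. With two functions there need not be one.

\subsection{Related Literature}

The closest antecedent is \citet{folkman}. For edge colourings of graphs, they prove that the attainable size vectors are closed under majorization. For bipartite graphs, they solve the case of two sizes with network flows. We follow their plan of first separating the small classes from the large ones and then balancing each group. Their setting is the special case in which each $p_i$ is supported on pairwise disjoint sets and equals their cardinalities. In our setting the constrained sets overlap, and the two groups cannot be coloured independently.

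\citet{schrijver} proves the supermodular colouring theorem, and \citet{tardos} derives it by finding one colour class in the intersection of two generalized polymatroids. \citet{bernathkiraly} treat skew-supermodular functions and nearly equal sizes, building on \citet{szigeti}; see also the survey by \citet{frankkiraly}. Our polytope extends theirs from one class to a union of any number of classes, and we use their device of subtracting from $p_i$ the contribution of the classes already chosen. \citet{iwatayokoi} prove a list version of the colouring theorem, without size constraints.

For a single intersecting supermodular function, \citet{berczifrank} characterize the degree sequences of simple bipartite graphs that cover the function. This includes colourings with arbitrary prescribed sizes. Proposition~\ref{prop:single} is a counterpart of that special case for skew-supermodular functions. Nearly equal partitions have also been studied for common independent sets of two matroids \citep{fty} and for weighted matroid bases \citep{blrt}. Those papers seek balance, while we prescribe an imbalance.

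Our proofs use standard uncrossing and augmenting-path arguments. The query lower bound uses the posimodular functions of \citet{ishiimakino}.

\section{Model}\label{sec:model}

\subsection{Preliminaries}

Let $V$ be a finite set and let $S\subseteq V$. For $t\in\mathbb R^S$ and $X\subseteq V$, write $t(X)\coloneqq\sum_{s\in X\cap S}t_s$. The indicator vector of $T\subseteq S$ is $\chi_T$, and $\mathbf 1\coloneqq\chi_S$. For a list $\mathcal A$ of subsets of $V$, let $c_{\mathcal A}(X)$ be the number of its members that meet $X$. The function $c_{\mathcal A}$ is nonnegative, nondecreasing and submodular. So is $X\mapsto\min\{b,|X\cap R|\}$ for every $b\ge0$ and $R\subseteq V$.

Let $x,y\in\mathbb Z_+^k$ have the same sum. Then $y$ is \emph{majorized} by $x$ if, for every $a$, the $a$ smallest entries of $y$ have at least the sum of the $a$ smallest entries of $x$. By Muirhead's lemma, such a $y$ is obtained from $x$, up to order, by repeatedly moving one unit from an entry to another entry that is smaller by at least two \citep[Section~5.D]{moa}.

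\subsection{Setup}

\begin{definition}\label{def:demand}
A function $p:2^V\to\mathbb Z$ is a \emph{demand} if, whenever $p(X)>0$ and $p(Y)>0$, at least one of the following holds:
\begin{align}
p(X)+p(Y)&\le p(X\cap Y)+p(X\cup Y),\label{eq:super}\\
p(X)+p(Y)&\le p(X\setminus Y)+p(Y\setminus X).\label{eq:nega}
\end{align}
\end{definition}

A function is \emph{skew-supermodular} if \eqref{eq:super} or \eqref{eq:nega} holds for all $X$ and $Y$. Every such function is a demand. So is every supermodular function on an intersecting family, once it is extended by zero to the other sets.

An \emph{instance} $(S,k,p_1,p_2)$ consists of a set $S\subseteq V$, an integer $k\ge1$, and two demands with
\begin{equation}\label{eq:instance}
p_i(X)\le\min\{k,|X\cap S|\}\qquad\text{for all }X\subseteq V\text{ and }i\in\{1,2\}.
\end{equation}
The original problem has $S=V$. Allowing $S\ne V$ is convenient for induction.

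A \emph{colouring} is an ordered partition $\mathcal A=(A_1,\dots,A_k)$ of $S$, possibly with empty classes, such that $c_{\mathcal A}(X)\ge p_i(X)$ for all $X$ and $i$. Its \emph{size vector} is $(|A_1|,\dots,|A_k|)$, and a vector is \emph{attainable} if it is the size vector of a colouring. A list of classes, or of integers, is \emph{balanced} if the sizes, or the integers, differ by at most one.

\section{Unions of Colour Classes}\label{sec:unions}

Fix an instance and positive integers $a$ and $b$ with $a+b=k$. We first ask which sets can be the union of $a$ classes.

\begin{definition}\label{def:cover}
A set $T\subseteq S$ is an \emph{$a$-cover} if
\[
|X\cap T|\ge p_i(X)-(k-a)\qquad\text{for all }X\subseteq V\text{ and }i\in\{1,2\}.
\]
It is an \emph{$a$-split} if, in addition, $S\setminus T$ is a $b$-cover. The smallest size of an $a$-cover is denoted by $\tau_a$.
\end{definition}

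The set $S$ is an $a$-cover, so $\tau_a$ is well defined. The fractional versions of the two notions are
\begin{align*}
C_a&\coloneqq\{t\in[0,1]^S: t(X)\ge p_i(X)-(k-a)\text{ for all }X\text{ and }i\},\\
Q_a&\coloneqq\{t\in C_a:\mathbf 1-t\in C_b\}.
\end{align*}

\begin{lemma}\label{lem:integral}
The polytope $Q_a$ contains $(a/k)\mathbf 1$. For all integers $\ell\le u$, every vertex of $\{t\in Q_a:\ell\le t(S)\le u\}$ is integral.
\end{lemma}

A split only counts elements, whereas a colouring counts classes. Our first result shows that nothing is lost in passing from one to the other.

\begin{proposition}\label{prop:split}
A set $T\subseteq S$ equals $A_1\cup\dots\cup A_a$ for some colouring if and only if it is an $a$-split. In that case, the colouring can be chosen so that both $(A_1,\dots,A_a)$ and $(A_{a+1},\dots,A_k)$ are balanced.
\end{proposition}

It remains to determine the sizes of the splits. A \emph{subpartition} is a possibly empty family of pairwise disjoint subsets of $V$.

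\begin{proposition}\label{prop:sizes}
Let $a,b\ge1$ and $a+b=k$.
\begin{enumerate}[label={$(\roman*)$}]
\item $\tau_a=\min_{t\in C_a}t(S)=\min_{t\in Q_a}t(S)$.
\item For an integer $h$, there is an $a$-split of size $h$ if and only if $\tau_a\le h\le|S|-\tau_b$.
\item With $\mathcal X_1$ and $\mathcal X_2$ ranging over subpartitions, and $U_i$ denoting the union of $\mathcal X_i$,
\[
\tau_a=\max_{\mathcal X_1,\mathcal X_2}\Bigg\{\sum_{i=1}^2\sum_{X\in\mathcal X_i}\big(p_i(X)-b\big)-|U_1\cap U_2\cap S|\Bigg\}.
\]
\end{enumerate}
\end{proposition}

Part $(i)$ removes the constraints on the complement. To prove it, we take a smallest fractional cover and move it toward the uniform vector by transfers between two coordinates.

\section{Attainable Size Vectors}\label{sec:attainable}

We can now solve the problem with two sizes. The same criterion applies when each of the two groups of classes is merely balanced.

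\begin{proposition}\label{prop:two}
Let $0\le n_1\le\dots\le n_k$ be integers with sum $|S|$. Suppose that $(n_1,\dots,n_a)$ and $(n_{a+1},\dots,n_k)$ are balanced for some $1\le a<k$. Then $(n_1,\dots,n_k)$ is attainable if and only if
\[
n_1+\dots+n_a\ge\tau_a.
\]
In particular, let $0\le m\le M$ be integers with $am+bM=|S|$. There is a colouring with $a$ classes of size $m$ and $b$ classes of size $M$ if and only if
\[
\sum_{i=1}^2\sum_{X\in\mathcal X_i}\big(p_i(X)-b\big)\le am+|U_1\cap U_2\cap S|
\]
for all subpartitions $\mathcal X_1$ and $\mathcal X_2$.
\end{proposition}

For general size vectors, making the classes more equal is always possible.

\begin{proposition}\label{prop:majorization}
Every vector in $\mathbb Z_+^k$ that is majorized by an attainable vector is attainable.
\end{proposition}

The inequalities $n_1+\dots+n_a\ge\tau_a$, for $a=1,\dots,k-1$, are necessary for every size vector. With one demand they are also sufficient. Set $\tau_0\coloneqq0$ and $\tau_k\coloneqq|S|$.

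\begin{proposition}\label{prop:single}
Suppose that $p_1=p_2$. A vector in $\mathbb Z_+^k$ is attainable if and only if it is majorized by $(\tau_1-\tau_0,\dots,\tau_k-\tau_{k-1})$.
\end{proposition}

The next example illustrates Proposition~\ref{prop:two}. It also shows that the inequalities are not sufficient with two demands and three sizes.

\begin{example}\label{ex:tree}
Take an edge $uv$, and attach two paths of length two at $u$ and two more at $v$. Let $S=V$ be the nine edges of this tree, and let $k=3$. If $X$ is the set of edges at a vertex on side $i$ of the bipartition, put $p_i(X)=|X|$. Put $p_i(X)=0$ otherwise. The colourings are the proper edge colourings of the tree.

A $1$-cover needs an edge at $u$ and an edge at $v$. Thus $\tau_1=1$, and $\{uv\}$ is the only smallest $1$-cover. A $2$-cover is the complement of a matching. The tree has a perfect matching of five edges, so $\tau_2=4$. By Proposition~\ref{prop:two}, the vectors $(1,4,4)$ and $(2,2,5)$ are attainable and $(1,1,7)$ is not.

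The vector $(1,3,5)$ satisfies both inequalities but is not attainable. Its first class would be $\{uv\}$, and its last class would be the unique perfect matching, which also contains $uv$.
\end{example}

\section{Computation}\label{sec:computation}

A demand has exponentially many values, so we must say how it is given. A \emph{maximization oracle} for $p$ takes $t\in\mathbb Q_+^S$ and returns a set $X$ maximizing $p(X)-t(X)$, together with $p(X)$. A \emph{residual oracle} also takes a list $\mathcal A$ of disjoint subsets of $S$, and maximizes $p(X)-t(X)-c_{\mathcal A}(X)$.

\begin{proposition}\label{prop:algorithm}
Let $(n_1,\dots,n_k)$ be as in Proposition~\ref{prop:two}.
\begin{enumerate}[label={$(\roman*)$}]
\item Given maximization oracles for $p_1$ and $p_2$, attainability can be decided in polynomial time.
\item Given residual oracles and costs $w\in\mathbb Q^S$, one can find in polynomial time a colouring with these sizes, if there is one, that minimizes $w(A_1\cup\dots\cup A_a)$.
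\end{enumerate}
\end{proposition}

Part $(i)$ answers the question in the introduction. The next result shows that its oracle cannot be replaced by evaluation, even for functions that are skew-supermodular on all pairs of sets.

\begin{proposition}\label{prop:queries}
Let $r\ge1$, $S=V$, $|S|=4r+2$ and $k=2$. Consider a deterministic algorithm that decides, for all skew-supermodular $p_1$ and $p_2$ satisfying \eqref{eq:instance}, whether $(1,4r+1)$ is attainable. If the algorithm can only evaluate the two functions, it makes at least $2^{r+1}$ evaluations on some instance.
\end{proposition}

\begin{remark}
Both oracles are available in the usual applications. Suppose that $p$ satisfies \eqref{eq:super} for all intersecting pairs and can be evaluated. For each $v\in V$, maximizing $p-t-c_{\mathcal A}$ over the sets containing $v$ is a submodular minimization, which takes polynomial time \citep{gls}. Another example is the skew-supermodular deficiency function of local edge-connectivity augmentation \citep{szigeti},
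\[
p(X)=\max\{\rho(u,v):u\in X,\ v\notin X\}-d(X),\qquad p(\varnothing)=p(V)=0,
\]
where $\rho$ is a symmetric nonnegative requirement and $d$ is the cut function of a hypergraph. Here one submodular minimization for each pair $(u,v)$ suffices.
\end{remark}

\begin{remark}
Unless $\mathrm P=\mathrm{NP}$, Proposition~\ref{prop:algorithm} does not extend to three arbitrary sizes. It is NP-complete to decide whether a bipartite graph of maximum degree three has a proper edge colouring in which every vertex on one side sees exactly the colours $1,\dots,d$, where $d$ is its degree \citep{asratian}. Such a colouring exists exactly when $(n_1,n_2,n_3)$ is attainable, where $n_j$ counts the vertices of degree at least $j$ on that side.
\end{remark}

\newpage
\appendix
\section{Appendix}

We begin with two tools. The first removes from a demand what has already been supplied.

\begin{lemma}\label{lem:residual}
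Let $p$ be a demand, and let $f:2^V\to\mathbb Z_+$ be nondecreasing and submodular. Then $p-f$ is a demand.
\end{lemma}

\begin{proof}
If $p-f$ is positive at $X$ and $Y$, then so is $p$. The sum $f(X)+f(Y)$ is at least $f(X\cap Y)+f(X\cup Y)$ by submodularity, and at least $f(X\setminus Y)+f(Y\setminus X)$ by monotonicity. Hence, whichever of \eqref{eq:super} and \eqref{eq:nega} holds for $p$ also holds for $p-f$.
\end{proof}

The second tool is uncrossing. Let $a,b\ge1$ with $a+b=k$, let $t\in C_a$, and let $p\in\{p_1,p_2\}$. Call $X$ \emph{tight} for $p$ if $t(X)=p(X)-b$. Define
\[
\sigma(Y)\coloneqq(\mathbf 1-t)(Y)-p(Y)+a,
\]
the slack of $\mathbf 1-t$ in the corresponding inequality of $C_b$. Since $a,b\ge1$, the demand $p$ is positive on tight sets and on sets with $\sigma\le0$.

\begin{lemma}\label{lem:uncross}
Let $X$ be tight for $p$.
\begin{enumerate}[label={$(\roman*)$}]
\item If $Y$ is tight, then either $X\cap Y$ and $X\cup Y$ are tight, or $X\setminus Y$ and $Y\setminus X$ are tight and $t(X\cap Y)=0$.
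\item If $\sigma(Y)\le0$, then at least one of the following holds:
\begin{align}
\sigma(Y)&\ge t(X\setminus Y)+(\mathbf 1-t)(Y\setminus X),\label{eq:mixed1}\\
\sigma(Y)&\ge\sigma(Y\setminus X)+|X\cap Y\cap S|.\label{eq:mixed2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part $(i)$:} If \eqref{eq:super} holds, then
\[
t(X)+t(Y)\le p(X\cap Y)+p(X\cup Y)-2b\le t(X\cap Y)+t(X\cup Y)=t(X)+t(Y).
\]
If \eqref{eq:nega} holds, then
\[
t(X)+t(Y)\le p(X\setminus Y)+p(Y\setminus X)-2b\le t(X)+t(Y)-2t(X\cap Y).
\]
In each case all inequalities are equalities, which gives the claim.\medskip

\noindent\emph{Part $(ii)$:} Adding $t(X)-p(X)+b=0$ to the definition of $\sigma(Y)$ gives
\[
\sigma(Y)=|X\cap Y\cap S|+t(X\setminus Y)+(\mathbf 1-t)(Y\setminus X)+k-p(X)-p(Y).
\]
If \eqref{eq:super} holds, then $p(X)+p(Y)\le|X\cap Y\cap S|+k$ by \eqref{eq:instance}, and \eqref{eq:mixed1} follows. If \eqref{eq:nega} holds, then
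\[
\sigma(Y)\ge|X\cap Y\cap S|+\big[t(X\setminus Y)-p(X\setminus Y)+b\big]+\sigma(Y\setminus X).
\]
The bracket is nonnegative because $t\in C_a$, and \eqref{eq:mixed2} follows.
\end{proof}

Part $(i)$ has two consequences that we use repeatedly.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} If $t_s>0$ and some tight set contains $s$, then one tight set containing $s$ lies inside all the others. Indeed, these sets are closed under intersection.
\item\label{U2} Let $t=\chi_T$, and let $U'$ be a union of tight sets. Then there is a subpartition of tight sets whose union $U$ satisfies $T\cap U'\subseteq U\subseteq U'$. To see this, take a family of tight sets whose union satisfies these inclusions and whose members have the least total size. Two intersecting members could be replaced by their union or by their two differences, which would reduce the total size.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
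By \eqref{eq:instance},
\[
\frac ak|X\cap S|\ge\frac ak\,p_i(X)=p_i(X)-\frac bk\,p_i(X)\ge p_i(X)-b.
\]
The same holds with $a$ and $b$ exchanged, so $(a/k)\mathbf 1\in Q_a$.

Let $t\in Q_a$ satisfy $\ell\le t(S)\le u$, and suppose that $F\coloneqq\{s\in S:0<t_s<1\}$ is nonempty. We show that $t$ is not a vertex. If $t(S)$ is an integer, let $F^+\coloneqq F$. Otherwise, let $F^+$ consist of $F$ and a new element $s_0$ with $t_{s_0}\coloneqq-t(S)$. Call $\sum_{s\in Z}t_s$ the \emph{weight} of a set $Z\subseteq F^+$. The set $F^+$ has integer weight, and none of its elements does.

Fix $p=p_i$. Let $\mathcal T_i$ consist of $F^+$ and all nonempty sets $X\cap F$ for which $X$ is tight or $\sigma(X)=0$. Every member of $\mathcal T_i$ has integer weight.

We claim that if two members intersect, then their union and intersection are members. This is clear if one of them is $F^+$. Otherwise they are $X\cap F$ and $Y\cap F$, and there are three cases.
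\begin{itemize}
\item If $X$ and $Y$ are tight, apply Lemma~\ref{lem:uncross}$(i)$, noting that $t(X\cap Y)>0$.
\item If $\sigma(X)=\sigma(Y)=0$, apply the same argument to $\mathbf 1-t\in C_b$.
\item Suppose that $X$ is tight and $\sigma(Y)=0$. Since $\sigma\ge0$ and $X\cap Y\cap S\ne\varnothing$, inequality \eqref{eq:mixed2} fails. By \eqref{eq:mixed1}, neither $X\setminus Y$ nor $Y\setminus X$ meets $F$. The two members are therefore equal.
\end{itemize}

By the claim, each $s\in F^+$ lies in a smallest member $Z_s$ of $\mathcal T_i$. Let $\Pi_i$ be the partition of $F^+$ in which $s$ and $s'$ share a block when $Z_s=Z_{s'}$. Every member of $\mathcal T_i$ is a union of blocks. The block of $s$ is obtained from $Z_s$ by deleting all members contained in $Z_s\setminus\{s\}$. The maximal such members are pairwise disjoint, again by the claim. Thus each block has integer weight, and so it has at least two elements.

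Form the bipartite multigraph with sides $\Pi_1$ and $\Pi_2$ in which each $s\in F^+$ is an edge joining its two blocks. All degrees are at least two, so there is a cycle, possibly of length two. Assign $+1$ and $-1$ alternately to its edges and zero to all other elements. These values sum to zero on every block. Let $d\in\mathbb R^S$ be their restriction to $S$.

The vector $d$ is nonzero and supported on $F$. It satisfies $d(X)=0$ whenever, for either demand, $X$ is tight or $\sigma(X)=0$. If $t(S)$ is an integer, then $d(S)=0$; otherwise $\ell<t(S)<u$. Hence, for small $\varepsilon>0$, both $t+\varepsilon d$ and $t-\varepsilon d$ belong to the polytope.
\end{proof}

The next lemma is the theorem on nearly equal sizes \citep{tardos,bernathkiraly}. We include its proof because our algorithm follows it.

\begin{lemma}\label{lem:balanced}
Every instance has a balanced colouring.
\end{lemma}

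\begin{proof}
We use induction on $k$. For $k=1$, the single class $S$ is a colouring by \eqref{eq:instance}. Let $k\ge2$, $\ell\coloneqq\lfloor|S|/k\rfloor$ and $u\coloneqq\lceil|S|/k\rceil$. By Lemma~\ref{lem:integral}, there is a $1$-split $A$ with $\ell\le|A|\le u$. Put $p_i'(X)\coloneqq p_i(X)-\min\{1,|X\cap A|\}$. This is a demand by Lemma~\ref{lem:residual}.

If $X$ misses $A$, then $p_i'(X)\le k-1$ because $A$ is a $1$-cover, and $p_i'(X)\le|X\cap(S\setminus A)|$ by \eqref{eq:instance}. If $X$ meets $A$, the first bound follows from \eqref{eq:instance}, and the second holds because $S\setminus A$ is a $(k-1)$-cover. Thus $(S\setminus A,k-1,p_1',p_2')$ is an instance.

Take a balanced colouring of this instance. Since $(k-1)\ell\le|S\setminus A|\le(k-1)u$, its classes have size $\ell$ or $u$. Adding the class $A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
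\emph{``Only if'' direction:} In a colouring, $X$ meets at least $p_i(X)-b$ of the first $a$ classes and at least $p_i(X)-a$ of the last $b$. The classes are disjoint, so the union of the first $a$ is an $a$-split.\medskip

\noindent\emph{``If'' direction:} Let $T$ be an $a$-split, and put
\[
R\coloneqq S\setminus T,\qquad g(X)\coloneqq\min\{b,|X\cap R|\}.
\]
We claim that
\begin{equation}\label{eq:first}
p_i(X)-g(X)\le\min\{a,|X\cap T|\}.
\end{equation}
If $g(X)=b$, the two bounds follow from $p_i(X)\le k$ and from $T$ being an $a$-cover. If $g(X)=|X\cap R|$, they follow from $R$ being a $b$-cover and from $p_i(X)\le|X\cap S|$.

By \eqref{eq:first} and Lemma~\ref{lem:residual}, $(T,a,p_1-g,p_2-g)$ is an instance. Let $\mathcal A$ be a balanced colouring of it. Then $c_{\mathcal A}\ge p_i-g$, which we rewrite as
\[
p_i(X)-c_{\mathcal A}(X)\le\min\{b,|X\cap R|\}.
\]
By Lemma~\ref{lem:residual}, $(R,b,p_1-c_{\mathcal A},p_2-c_{\mathcal A})$ is therefore an instance as well. Let $\mathcal B$ be a balanced colouring of it. Since $c_{\mathcal A}+c_{\mathcal B}\ge p_i$, the classes of $\mathcal A$ followed by those of $\mathcal B$ form the required colouring.
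\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sizes}]
\emph{Part $(i)$:} Let $z\coloneqq(a/k)\mathbf 1$, which lies in $Q_a$. Among the minimizers of $t(S)$ over $C_a$, choose $t$ closest to $z$ in Euclidean distance. We show that $t\in Q_a$.

Suppose not. We may assume that the slack $\sigma$ for $p_1$ takes a negative value. Let $Y$ minimize it. Then $(\mathbf 1-t)(Y)<p_1(Y)-a\le(\mathbf 1-z)(Y)$, so some $s\in Y\cap S$ has $t_s>a/k$. No set $X$ that is tight for $p_1$ contains $s$. For such a set, \eqref{eq:mixed1} would contradict $\sigma(Y)<0$, and \eqref{eq:mixed2} would contradict the choice of $Y$.

Some set that is tight for $p_2$ contains $s$, since otherwise $t_s$ could be lowered. Let $X$ be the smallest one, as in \ref{U1}. Since $t(X)=p_2(X)-b\le z(X)$, some $s'\in X\cap S$ has $t_{s'}<a/k$. Move a small amount from $t_s$ to $t_{s'}$. Every tight set containing $s$ also contains $s'$, so the new vector is in $C_a$. It has the same sum and is closer to $z$, a contradiction.

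The two minima are therefore equal, and they are at most $\tau_a$. By Lemma~\ref{lem:integral} with $\ell=0$ and $u=|S|$, the minimum over $Q_a$ is attained by an $a$-split. It is thus at least $\tau_a$.\medskip

\noindent\emph{Part $(ii)$:} The map $t\mapsto\mathbf 1-t$ sends $Q_a$ onto $Q_b$. By Part $(i)$ and convexity, the values of $t(S)$ on $Q_a$ form the interval $[\tau_a,|S|-\tau_b]$. For an integer $h$ in this interval, apply Lemma~\ref{lem:integral} with $\ell=u=h$.\medskip

\noindent\emph{Part $(iii)$:} Let $T$ be a smallest $a$-cover. For any two subpartitions,
\begin{equation}\label{eq:weak}
\sum_{i=1}^2\sum_{X\in\mathcal X_i}\big(p_i(X)-b\big)\le|T\cap U_1|+|T\cap U_2|\le|T|+|U_1\cap U_2\cap S|.
\end{equation}
We construct subpartitions that give equality. By Part $(i)$, $t=\chi_T$ minimizes $t(S)$ over $C_a$. For $s\in T$, let $X_i(s)$ be the smallest set containing $s$ that is tight for $p_i$, if there is one. Define a digraph on $S$ as follows. For $s\in T$ and $s'\in S\setminus T$, draw the arc $s\to s'$ if $s'\in X_1(s)$, and the arc $s'\to s$ if $s'\in X_2(s)$. Let $W$ be the set of vertices reachable from the elements $s\in T$ for which $X_2(s)$ does not exist, including those elements.

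We claim that $X_1(s)$ exists for every $s\in T\cap W$. Otherwise there is a simple path $s_0,s_1',s_1,\dots,s_r',s_r$, with $r\ge0$, such that neither $X_2(s_0)$ nor $X_1(s_r)$ exists. Subtract $\varepsilon$ from $t$ at each $s_j$ and add $\varepsilon$ at each $s_j'$. A set that is tight for $p_1$ avoids $s_r$, and it contains $s'_{j+1}$ whenever it contains $s_j$. A set that is tight for $p_2$ avoids $s_0$, and it contains $s_j'$ whenever it contains $s_j$. For small $\varepsilon>0$ the new vector therefore lies in $C_a$. Its sum is $|T|-\varepsilon$, a contradiction.

Put
\[
U_1'\coloneqq\bigcup_{s\in T\cap W}X_1(s),\qquad U_2'\coloneqq\bigcup_{s\in T\setminus W}X_2(s).
\]
These two sets cover $T$. An element of $S\setminus T$ is in $W$ if it belongs to $U_1'$, and it is outside $W$ if it belongs to $U_2'$. By \ref{U2}, there are subpartitions $\mathcal X_i$ of sets tight for $p_i$ with
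\[
U_1\cap U_2\cap S\subseteq T\subseteq U_1\cup U_2.
\]
For these subpartitions both inequalities in \eqref{eq:weak} are equalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $h\coloneqq n_1+\dots+n_a$. If the vector is attainable, then $h\ge\tau_a$ by Proposition~\ref{prop:split}.

Conversely, suppose that $h\ge\tau_a$. The sizes are in increasing order, so $h\le a|S|/k$. Since $(b/k)\mathbf 1\in Q_b$, Proposition~\ref{prop:sizes}$(i)$ gives $\tau_b\le b|S|/k$. Hence $h\le|S|-\tau_b$, and Proposition~\ref{prop:sizes}$(ii)$ provides an $a$-split of size $h$. Extend it by Proposition~\ref{prop:split} to a colouring in which both groups are balanced. A balanced list of integers is determined, up to order, by its length and sum. After reordering, the size vector is $(n_1,\dots,n_k)$.

The last statement follows from Proposition~\ref{prop:sizes}$(iii)$.
\end{proof}

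\begin{proof}[Proof of Proposition~\ref{prop:majorization}]
By Muirhead's lemma, it suffices to carry out one transfer. Take a colouring with $|A_1|\ge|A_2|+2$, and let $\mathcal B\coloneqq(A_3,\dots,A_k)$. Every $X$ meets at least $p_i(X)-c_{\mathcal B}(X)$ of the two classes $A_1$ and $A_2$. By Lemma~\ref{lem:residual}, $(A_1\cup A_2,2,p_1-c_{\mathcal B},p_2-c_{\mathcal B})$ is an instance.

Both $A_1$ and $A_2$ are $1$-splits of this instance. By Proposition~\ref{prop:sizes}$(ii)$, it also has a $1$-split of size $|A_1|-1$. Proposition~\ref{prop:split} gives a colouring of it with sizes $|A_1|-1$ and $|A_2|+1$, to which we append $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Write $p=p_1=p_2$. It suffices to find a colouring with
\begin{equation}\label{eq:nested}
|A_1|+\dots+|A_a|\le\tau_a\qquad\text{for all }a.
\end{equation}
Indeed, any $a$ classes of any colouring have total size at least $\tau_a$. So equality holds in \eqref{eq:nested}, and the size vector of this colouring majorizes every attainable vector. Proposition~\ref{prop:majorization} gives the converse.

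We use induction on $k$, the case $k=1$ being trivial. For $k\ge2$, let $T$ be a $(k-1)$-split of size $\tau_{k-1}$. Put $R\coloneqq S\setminus T$ and $g(X)\coloneqq\min\{1,|X\cap R|\}$. By \eqref{eq:first}, $(T,k-1,p-g,p-g)$ is an instance, and appending $R$ to any of its colourings gives a colouring of the original instance. It is therefore enough to show that, for $1\le a\le k-2$, the smaller instance has an $a$-cover of size at most $\tau_a$.

Let $b\coloneqq k-a$. The set $T$ is an $a$-cover of the original instance. Choose an inclusion-minimal $a$-cover $T'\subseteq T$. Each element of $T'$ lies in a set that is tight at $\chi_{T'}$. By \ref{U2}, a subpartition $\mathcal X$ of such sets covers $T'$. Hence
\[
|T'|=\sum_{X\in\mathcal X}\big(p(X)-b\big)\le\tau_a.
\]
For $T'$ to be an $a$-cover of the smaller instance, we need $|X\cap T'|\ge p(X)-g(X)-(b-1)$. This is immediate when $X$ meets $R$. It remains to prove that
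\begin{equation}\label{eq:inside}
|X\cap T'|\ge p(X)-b+1\qquad\text{whenever }X\cap R=\varnothing.
\end{equation}

We prove \eqref{eq:inside} by induction on $|X|$. It is trivial if $p(X)\le0$. Otherwise $X$ meets $S$, and hence $T$. As $T$ is a smallest $(k-1)$-cover, each of its elements lies in a set $Y$ with $p(Y)=|Y\cap T|+1$. Choose such a $Y$ that meets $X$.

Suppose first that \eqref{eq:super} holds. Since $p(X\cap Y)\le|X\cap Y\cap S|=|X\cap Y\cap T|$, we obtain $p(X\cup Y)\ge p(X)+1+|(Y\setminus X)\cap T|$. Thus
\[
|X\cap T'|\ge|(X\cup Y)\cap T'|-|(Y\setminus X)\cap T|\ge p(X)+1-b.
\]
Suppose next that \eqref{eq:nega} holds. Since $p(Y\setminus X)\le|(Y\setminus X)\cap T|+1\le p(Y)$, we obtain $p(X\setminus Y)\ge p(X)$. Inequality \eqref{eq:inside} for the smaller set $X\setminus Y$ then implies it for $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algorithm}]
We use the following theorem of \citet[Chapter~6]{gls}. Suppose that a rational polytope is described by inequalities of polynomial encoding length and has a polynomial-time separation algorithm. Then, for any rational linear objective, one can find an optimal vertex or detect emptiness in polynomial time.\medskip

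\noindent\emph{Part $(i)$:} The inequalities of $C_a$ that are not implied by $t\ge0$ have coefficients in $\{0,1\}$ and right-hand sides in $\{1,\dots,k\}$. One call to each maximization oracle separates over them. By Proposition~\ref{prop:sizes}$(i)$ we can compute $\tau_a$, and Proposition~\ref{prop:two} gives the answer.\medskip

\noindent\emph{Part $(ii)$:} Calling the oracles at $t$ and at $\mathbf 1-t$ separates over $Q_a$. Find a vertex of $\{t\in Q_a:t(S)=n_1+\dots+n_a\}$ of least cost. By Lemma~\ref{lem:integral}, it is the indicator vector of a cheapest $a$-split $T$ of this size. By Proposition~\ref{prop:split}, it remains to extend $T$ as in the proof of that proposition.

This requires two applications of Lemma~\ref{lem:balanced}, and thus fewer than $k$ further vertex computations. Every demand that arises has the form $p_i-c_{\mathcal A}$ or $p_i-g-c_{\mathcal A}$, where $\mathcal A$ lists the classes chosen so far and $g(X)=\min\{b,\chi_{S\setminus T}(X)\}$. One call to the residual oracle implements a maximization oracle for the first form. Two calls, one for each term of the minimum, do so for the second.
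\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:queries}]
For $Z\subseteq V$, define
\[
f_Z(X)\coloneqq
\begin{cases}
\min\{|X|,|Z\setminus X|\}&\text{if }X\subseteq Z,\\
|X|&\text{otherwise.}
\end{cases}
\]
Call $X$ \emph{special} if $X\subseteq Z$ and $|X|>|Z|/2$. Then $f_Z(X)\le|X|$, with equality unless $X$ is special. We verify that
\begin{equation}\label{eq:posi}
f_Z(X)+f_Z(Y)\ge f_Z(X\setminus Y)+f_Z(Y\setminus X).
\end{equation}
This is clear if neither set is special. If both are special, then $f_Z(X)=|Z\setminus X|\ge|Y\setminus X|\ge f_Z(Y\setminus X)$, and likewise for $Y$. If only $X$ is special, add the inequalities $f_Z(Y)\ge f_Z(Y\setminus X)+|X\cap Y|$ and $f_Z(X)\ge f_Z(X\setminus Y)-|X\cap Y|$.

Put $q_Z(\varnothing)\coloneqq0$ and $q_Z(X)\coloneqq2-f_Z(X)$ for $X\ne\varnothing$. For nested sets, \eqref{eq:super} holds with equality. For all other pairs, \eqref{eq:nega} follows from \eqref{eq:posi}. Thus $q_Z$ is skew-supermodular. If $Z\neq\varnothing$, then $q_Z(Z)=2$, and all other values are at most one. In particular, \eqref{eq:instance} holds when $|Z|\ne1$. A partition into two classes always satisfies $q_\varnothing$. For $|Z|\ge2$, it satisfies $q_Z$ exactly when both classes meet $Z$.

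Fix $u,v\in V$ with $u\ne v$, and let $p_2\coloneqq q_{\{u,v\}}$. If $p_1=q_\varnothing$, then $(1,4r+1)$ is attained with $A_1=\{u\}$. If $p_1=q_Z$ for a set $Z\subseteq V\setminus\{u,v\}$ of size $2r$, it is not attainable, because one element cannot meet both $Z$ and $\{u,v\}$.

Hence, when run on $p_1=q_\varnothing$, the algorithm must query a special set of every such $Z$. A fixed set with more than $r$ elements is contained in at most a fraction
\[
\prod_{j=0}^{r}\frac{2r-j}{4r-j}\le2^{-(r+1)}
\]
of these sets $Z$. At least $2^{r+1}$ queries are therefore needed.
\end{proof}

\newpage
\end{document}
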